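# CONFIDENCE BANDS IN TIME SERIES REGRESSION WITHOUT STATIONARITY OR WEAK DEPENDENCE

Claude

*Autonomous unpublished manuscript*

We construct simultaneous confidence bands for mean regression and conditional variance functions whose validity does not depend on how persistent the regressor is. No stationarity, ergodicity, recurrence or decay of dependence is assumed. In their place we impose a bound on Fisher information, and we show that its permitted size is essentially sharp. The coverage error is bounded in finite samples by a negative power of the observed number of visits to the region of interest. Applications include null recurrent autoregressions, linear regressors with any degree of memory, and cointegrating regressions with serially correlated endogenous errors.

*AMS subject classifications.* Primary 62G15; secondary 62G08, 62M10, 60F05.

*Key words and phrases.* Cointegration, Fisher information, long-range dependence, model validation, null recurrence, Stein's method, unit root.

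**1. Introduction.** A principal use of nonparametric methods in time series analysis is to decide whether a parametric model is adequate. Consider the stochastic regression model

$$Y_i=\mu(X_i)+e_i,\qquad i=1,\ldots,n.\tag{1.1}$$

In its standard form $e_i=\sigma(X_i)\varepsilon_i$, where the noise $\varepsilon_i$ is independent of the past but may affect future regressors. The choice $Y_i=X_{i+1}$ gives a nonlinear autoregression, and $Y_i=X_{i+1}-X_i$ gives a discretized diffusion. A simultaneous confidence band (SCB) over an interval $\mathcal T$ is a random region that contains the graph of $\mu$ over $\mathcal T$ with probability close to $1-\alpha$. A parametric family is rejected if none of its members fits inside the band.

Many of the series to which (1.1) is applied, such as interest rates, are highly persistent, and the data seldom reveal whether they are stationary. One would like a single band that is valid in either case. The existing theory treats the possible regimes separately.

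For independent data, SCB go back to Bickel and Rosenblatt [1] and Johnston [10]. Neumann and Kreiss [15] treated mixing autoregressions. Zhao and Wu [19] obtained bands over a grid for stationary regressors with short or moderately long memory, and Liu and Wu [14] extended them to an interval. In the last two papers the admissible range of bandwidths narrows as the memory grows, and it is empty before the boundary of stationarity is reached.

For nonstationary regressors, pointwise limit theorems were obtained by Karlsen and Tjøstheim [12] and Karlsen, Myklebust and Tjøstheim [11] for null recurrent chains with regularly varying return times. Wang and Phillips [18] treated integrated regressors with endogenous, serially correlated errors, and Duffy [7] found uniform convergence rates in that setting. Duffy [8] proved that the pointwise $t$-test is valid uniformly in an autoregressive root. The closest result on bands is that of Li, Liu, Wang and Wu [13], who derived a Gumbel limit for a unit root regressor and independent and identically distributed (i.i.d.) errors.

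The obstacle to a general theory is the conditional variance of the estimator. It is random, it depends on the errors, and it need not converge under any normalization. General martingale couplings, such as those of Cattaneo, Masini and Underwood [3], require it to be close to a quantity known at time zero.

Here we show that no control of persistence is needed. Let $N$ be the number of $X_i$ that fall in a neighborhood of $\mathcal T$. Our main theorem states that, given the times of these visits, the maximal studentized deviation of the local polynomial estimator has the same pivotal distribution as for independent data, up to an error polynomially small in $N$. The same band is therefore valid

- for nonlinear autoregressions whose dynamics away from $\mathcal T$ are essentially arbitrary;
- for linear regressors, uniformly over short memory, long memory, unit roots and fractional integration, with feedback from the errors;
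- for structural cointegrating regressions of the type studied in [18].

To our knowledge none of these three conclusions was previously available. The price is a smoothness requirement on conditional densities that is stronger than those in [14, 19].

The idea of the proof is to differentiate with respect to the regressors rather than the innovations. Changing an innovation moves the entire future path. Changing one $X_i$, with the others held fixed, alters the likelihood by an amount measured by Fisher information, however persistent the process is. Up to a negligible term, a kernel of width $h$ is the derivative of a compactly supported function of size $h$. Integration by parts then gives an approximate Stein identity for the self-normalized statistic. The perturbation does not change the visit times, so we may condition on them.

Normal approximation by integration by parts is due to Stein; see Chatterjee [4] and Nourdin and Peccati [16] for modern forms. We pass from the Stein identity to maxima by the smoothing and anti-concentration arguments of Chernozhukov, Chetverikov and Kato [5, 6]. The splitting of kernel sums into martingales and smooth remainders is used as in [19].

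We write $\|U\|_\nu=(\mathbb E|U|^\nu)^{1/\nu}$ for random variables and $|u|$ for the Euclidean norm. The letters $C$ and $c$ denote positive constants that may change between occurrences. Section 2 describes the dependence structure, Section 3 states the main results, and Section 4 applies them to three classes of models. All proofs are in Section 5.

**2. Dependence structure.** Let $\mathcal T$ be a compact interval and $J=\{x:\operatorname{dist}(x,\mathcal T)<\epsilon_0\}$. Let $\xi_0$ contain the initial conditions, and let $\xi_j=(X_j,W_j)$, $1\le j\le n+1$, where the $W_j$ are auxiliary variables that need not be observed. Both $\xi_0$ and the $W_j$ take values in standard Borel spaces. Put $\mathcal F_j=\sigma(\xi_0,\ldots,\xi_j)$.

Given $\mathcal F_{j-1}$, let $\xi_j$ have a positive density $p_j$ with respect to the product of Lebesgue measure and a $\sigma$-finite measure. Let $e_j$ be $\mathcal F_{j+1}$-measurable. We regard $p_j$ and $e_j$ as functions of $(\xi_0,\ldots,\xi_{n+1})$ and assume that they are continuously differentiable in each $X_i\in J$, $i\le n$, when the other arguments are fixed. Denote this derivative by $\partial_i$, with the convention $\partial_i=0$ if $X_i\notin J$. Define

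$$\ell_{ij}=\partial_i\log p_j,\qquad \tau_i=\ell_{ii}+\ell_{i,i+1},\qquad \pi_i=\mathbb P(X_i\in J\mid\mathcal F_{i-1}).$$

Let $f_i$ be the conditional density of $X_i$ given $\mathcal F_{i-1}$, and write

$$f_i(x;U)=f_i(x)\,\mathbb E(U\mid\mathcal F_{i-1},X_i=x).$$

Conditional expectations are computed from the densities $p_j$. Fix $q\ge4$ and $A,\Lambda\ge1$. The following conditions are to hold at every sample point, for all $i\le n$, $x\in J$ and $u\in\mathbb R^n$:

$$f_i\big(x;(1+|e_i|)^q(1+|\tau_i|)^q\big)\le A\Big(\pi_i+\frac1n\Big),\qquad \min\{f_i(x),f_i(x;e_i^2)\}\ge\frac{\pi_i}{A}-\frac An;\tag{C1}$$

$$\sum_{j\le n}\frac{\mathbf 1_J(X_j)}{1+e_j^2}\Big(\sum_iu_i\partial_ie_j\Big)^2\le A^2|u|^2;\tag{C2}$$

$$\sum_{j=3}^{n+1}\Big\{\mathbb E\Big(\Big|\sum_{i\le j-2}u_i\ell_{ij}\Big|^q\,\Big|\,\mathcal F_{j-1}\Big)\Big\}^{2/q}\le\Lambda^2|u|^2.\tag{C3}$$

Condition (C1) says that a visit to $J$ is spread smoothly over $J$. It does not say how likely a visit is. Condition (C2) says that the errors depend smoothly on the path.

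Condition (C3) is an $\mathcal L^q$ bound on the Fisher information that later observations carry about the exact positions of earlier visits. It is trivially true for a Markov chain. For a stationary Gaussian linear process, short-range dependence bounds the spectral density from above, whereas (C3) holds when the spectral density is bounded from below. Long memory and unit roots are therefore no obstacle.

The errors are not required to be martingale differences. Their endogeneity is measured by

$$B(x)=\sum_{i=1}^nf_i(x;e_i),\qquad x\in J.$$

If $\mathbb E(e_i\mid\mathcal F_i)=0$, as in the standard form of (1.1), then $B=0$.

Finally, let $N=\sum_{i\le n}\mathbf 1_J(X_i)$. Let $\mathcal H$ be the $\sigma$-field generated by $\xi_0$, $X_{n+1}$, all the $W_j$, and the variables $\mathbf 1_J(X_i)$ and $X_i\mathbf 1_{J^c}(X_i)$, $i\le n$. Thus $\mathcal H$ records everything except the positions of the visits within $J$, and

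$$\mathcal H\text{-measurable variables do not change when }X_i\text{ moves within }J.\tag{2.1}$$

**3. Main results.** Let $K_0\ge0$ be a nonzero, twice continuously differentiable kernel that vanishes outside $[-1,1]$. Fix a degree $r\ge0$ and a number $1\le\beta\le r+1$. We assume throughout that $\mu$ is $\beta$-Hölder on $J$ with constant $A$. This means that $|\mu^{(k)}|\le A$ for $1\le k<\beta$, and that $\mu^{(\lceil\beta\rceil-1)}$ is Hölder continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $A$.

3.1. *Simultaneous confidence band for $\mu$.* Put $\mathbf p(v)=(1,v,\ldots,v^r)^T$ and, for a bandwidth $h$, let $\mathbf k_x(u)=K_0((u-x)/h)\,\mathbf p((u-x)/h)$. The local polynomial weights are

$$w_i(x)=\mathbf p(0)^T\hat\Sigma_x^{-1}\mathbf k_x(X_i),\qquad\hat\Sigma_x=\sum_j\mathbf k_x(X_j)\,\mathbf p((X_j-x)/h)^T.$$

The estimator, its standard error and the maximal deviation are

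$$\hat\mu(x)=\sum_iw_i(x)Y_i,\qquad \mathrm{se}(x)^2=\sum_iw_i(x)^2\{Y_i-\hat\mu(x)\}^2,\qquad\Delta=\sup_{x\in\mathcal T}\frac{|\hat\mu(x)-\mu(x)|}{\mathrm{se}(x)}.$$

We set $\Delta=\infty$ if the ratio is undefined at some $x$.

Let $\Sigma=\int K_0\mathbf p\mathbf p^T$, let $K^*=\mathbf p(0)^T\Sigma^{-1}\mathbf pK_0$ be the equivalent kernel, and put $K=K^*/(\int K^{*2})^{1/2}$. For a two-sided Brownian motion $\mathbb B$ define

$$Z_h(x)=h^{-1/2}\int K\Big(\frac{u-x}h\Big)d\mathbb B(u),\qquad\Psi_h(t)=\mathbb P\Big\{\sup_{x\in\mathcal T}|Z_h(x)|\le t\Big\}.$$

The distribution $\Psi_h$ involves no unknown quantity. With $z_\alpha(h)$ its $(1-\alpha)$th quantile, our band is

$$\hat\mu(x)\pm z_\alpha(h)\,\mathrm{se}(x),\qquad x\in\mathcal T.\tag{3.1}$$

It covers $\mu$ when $\Delta\le z_\alpha(h)$.

**Theorem 1.** *Assume (C1)–(C3). Let $0<\delta<1/2$ and $M\ge1$, and let $h$ be $\mathcal H$-measurable. Let $\mathcal E\in\mathcal H$ be an event on which $N\ge M$ and*

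$$\Lambda^{1/2+1/q}h^{1/2}+N^{1/2}h^{\beta+1/2}+(N/h)^{1/q}(Nh)^{-1/2}\le N^{-\delta}.\tag{3.2}$$

*Suppose also that*

$$\big\|\mathbf 1_{\mathcal E}\,N^{\delta}(h/N)^{1/2}\sup\nolimits_J|B|\big\|_2\le A.\tag{3.3}$$

*Then, for every $\mathcal H$-measurable $t$,*

$$\mathbb E\big[\mathbf 1_{\mathcal E}\,|\mathbb P(\Delta\le t\mid\mathcal H)-\Psi_h(t)|\big]\le CA^CM^{-\delta/4},\tag{3.4}$$

*where $C$ depends only on $q,\delta,\beta,r,K_0,\mathcal T$ and $\epsilon_0$.*

The three terms in (3.2) control the feedback, the bias and the tails of the errors, respectively. The sample size $n$ does not appear in the bound. We have not tried to optimize the exponent $\delta/4$.

**Corollary 1.** *Assume (C1)–(C3) and $B=0$. Let $h=N^{-b}$ with*

$$\frac1{2\beta+1}<b<\frac{q-2}{q+2}.\tag{3.5}$$

*Then, for all $n$ and $M\ge1$,*

$$\mathbb E\big[\mathbf 1_{N\ge M}\,|\mathbb P\{\Delta\le z_\alpha(h)\mid\mathcal H\}-(1-\alpha)|\big]\le C(A\Lambda)^CM^{-c}.$$

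*In particular, the coverage probability of (3.1) differs from $1-\alpha$ by at most $C(A\Lambda)^CM^{-c}+\mathbb P(N<M)$. The constants depend only on $b,q,\beta,r,K_0,\mathcal T$ and $\epsilon_0$.*

Since $N$ is observed, the user need not know its order of magnitude. For $q=\beta=4$, (3.5) is the range $1/9<b<1/3$ that [19] obtains under short-range dependence. It includes $b=1/5$.

*Remark 1.* Let $a_h=\{2\log(|\mathcal T|/h)\}^{1/2}$ and $c_K=\log\{(\int K'^2)^{1/2}/(2\pi)\}$. By [1], $\Psi_h(a_h+(z+c_K)/a_h)\to e^{-2e^{-z}}$ as $h\to0$. So Theorem 1 also yields the classical Gumbel limit, with norming constants that may be random.

3.2. *Simultaneous confidence band for $\sigma^2$.* Define

$$\hat\sigma^2(x)=\sum_iw_i(x)\{Y_i-\hat\mu(x)\}^2,\qquad\mathrm{se}_\sigma(x)^2=\sum_iw_i(x)^2\big[\{Y_i-\hat\mu(x)\}^2-\hat\sigma^2(x)\big]^2,$$

and let $\Delta_\sigma=\sup_{x\in\mathcal T}|\hat\sigma^2(x)-\sigma^2(x)|/\mathrm{se}_\sigma(x)$.

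**Theorem 2.** *Suppose that the assumptions of Theorem 1 hold for (1.1), and also for the regression $e_i^2=\sigma^2(X_i)+\tilde e_i$ with $(\sigma^2,\tilde e_i)$ in place of $(\mu,e_i)$. Then (3.4) holds with $\Delta_\sigma$ in place of $\Delta$.*

Thus $\hat\sigma^2(x)\pm z_\alpha(h)\,\mathrm{se}_\sigma(x)$ is an SCB for $\sigma^2$, with the same critical value.

3.3. *Sharpness of the information bound.* When $q$ can be taken arbitrarily large, (3.2) allows $\Lambda=h^{-1+\epsilon}$ for any $\epsilon>0$. The exponent $-1$ cannot be improved.

**Theorem 3.** *Let $0<\alpha<1$ and $h=n^{-b}$, where $1/(2r+3)<b<1$. There are models, indexed by $n$, with the following properties.*

(i) *$\mu=0$, each $e_i$ is a fair random sign independent of $\mathcal F_i$, and $\mathbb P(N\ge n/5)\to1$.*

(ii) *For every $q$, (C1)–(C3) hold with $A=O(1)$ and $\Lambda=O(h^{-1}\log n)$.*

(iii) *The upper limit of the coverage probability of (3.1) is at most $(1-\alpha)(1-\alpha/2)$.*

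**4. Examples.** In each example the innovations of the regressor have a positive, continuously differentiable density $f$ such that, for some $0\le\kappa<1$,

$$|f'|\le Cf\,\{1+\log^+(1/f)\}^\kappa.\tag{F}$$

Student and logistic densities satisfy (F) with $\kappa=0$, and the normal density satisfies it with $\kappa=1/2$. Put $A_n=C\exp\{C(\log n)^\kappa\}$ for $n\ge2$. This is a constant if $\kappa=0$ and is $n^{o(1)}$ in every case. When $A\le A_n$ and $\Lambda\le C$, Corollary 1 gives a polynomial coverage error on $\{N\ge n^\epsilon\}$ for any $\epsilon>0$. If $\kappa=0$, it gives asymptotically exact coverage whenever $N\to\infty$ in probability, however slowly.

4.1. *Nonlinear autoregression.* Let

$$X_{i+1}=Y_i=\mu(X_i)+\sigma(X_i)\varepsilon_i,$$

where $X_0$ is arbitrary and the $\varepsilon_i$ are i.i.d., independent of $X_0$, with density $f$, mean 0 and variance 1.

**Proposition 1.** *Let $\mu$ and $\sigma$ be measurable with $\inf_{\mathbb R}\sigma>0$, and let them have bounded continuous derivatives on $J$. Assume (F) and*

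$$(1+|\varepsilon_0|)\{1+(1+|\varepsilon_0|)\,|f'/f|(\varepsilon_0)\}\in\mathcal L^q.$$

*Then (C1)–(C3) hold with $A=A_n$ and $\Lambda=1$, and $B=0$.*

Apart from the lower bound on $\sigma$, the constants do not depend on the values of $\mu$ and $\sigma$ outside $J$. The chain may be positive recurrent, null recurrent or transient. For example, with Student innovations having more than four degrees of freedom, the band is asymptotically exact for every Harris recurrent chain of this form. No condition on the return times is needed. The response $Y_i=X_{i+1}-X_i$ has the same errors, so it is covered too.

4.2. *Linear regressors with any degree of memory.* Let $(\eta_j,\omega_j)$ be i.i.d., with $\eta_j$ independent of $\omega_j$ and having density $f$. The pairs with $j\ge1$ are independent of $\mathcal F_0$. Suppose that

$$\sum_{k=0}^{j-1}c_kX_{j-k}=x_j^0+\eta_j,\qquad c_0=1,\qquad \sup_{|z|<1}\Big|\sum_{k\ge0}c_kz^k\Big|\le c^*.\tag{4.1}$$

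The terms $x_j^0$ are $\mathcal F_0$-measurable. They may represent trends or an infinite past. Let $e_i=\sigma(X_i)\varepsilon_i$, where $\varepsilon_i=\phi(\eta_{i+1},\omega_{i+1})$ has mean 0 and variance 1. The errors may thus be strongly, even perfectly, correlated with the next innovation of the regressor.

**Proposition 2.** *Assume (F) and (4.1). Let $\inf_J\sigma>0$, and let $\sigma$ have a bounded continuous derivative on $J$. Let $\phi$ be continuously differentiable in $\eta$ with $|\partial\phi/\partial\eta|\le C(1+|\phi|)$, and let $(1+|\varepsilon_0|)\{1+|f'/f|(\eta_1)\}\in\mathcal L^q$. Then (C1)–(C3) hold with $A=A_n$ and $\Lambda=C$, and $B=0$. The constants depend on $(c_k)$ only through $c^*$.*

*Example 1.* For a FARIMA process, $\sum c_kz^k=(1-z)^dP(z)/Q(z)$, where $P$ and $Q$ are polynomials with $P(0)=Q(0)=1$. Condition (4.1) holds for every $d\ge0$ and every $P$, provided that $Q$ has no zero in the closed unit disc. The bound in Corollary 1 is uniform over bounded sets of $d$ and of the coefficients of $P$, including unit and near-unit roots. By comparison, the long memory results of [19] require $d<9/26$.

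*Remark 2.* In Propositions 1 and 2, suppose also that $\operatorname{Var}(\varepsilon_0^2)>0$, that $\sigma^2$ is $\beta$-Hölder, and that the moment condition holds with $1+\varepsilon_0^2$ as its first factor. Then Theorem 2 applies.

4.3. *Structural cointegration.* Let $X_j$ satisfy (4.1), and write $1/\sum c_kz^k=\sum a_kz^k$. Assume that, for some $1\le d<3/2$,

$$|a_k|\le C(1+k)^{d-1}\quad(0\le k\le n),\qquad |a_k|\ge ck^{d-1}\quad(C\le k\le n).\tag{4.2}$$

This includes unit root, local-to-unity and fractionally integrated regressors. Let

$$e_i=\sum_{k\ge0}\psi_k(\varrho\,\eta_{i-k}+\omega_{i-k}),\qquad\psi_0=1,\qquad|\psi_k|\le Ce^{-ck},\tag{4.3}$$

where $\varrho$ is a constant and the pairs $(\eta_j,\omega_j)$, $j\le0$, are part of $\xi_0$. The errors are now serially correlated, and they are correlated with the current regressor.

**Proposition 3.** *Assume (F) and (4.1)–(4.3). Let $\eta_1$ and $\omega_1$ be centered with all moments finite, and let $\omega_1$ be nondegenerate. Take $h=N^{-b}$ with $1/(2\beta+1)<b<1$. Then there are $\epsilon,c>0$ such that, for every $\mathcal H$-measurable $t$,*

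$$\mathbb E\big[\mathbf 1\{N\ge n^{3/2-d-\epsilon}\}\,|\mathbb P(\Delta\le t\mid\mathcal H)-\Psi_h(t)|\big]\le Cn^{-c}.$$

The band (3.1) therefore needs no correction for endogeneity or serial correlation. For the usual integrated regressors, local time limit theorems [7, 9, 18] show that $N$ has exact order $n^{3/2-d}$ in probability. The event in Proposition 3 then has probability tending to one.

**5. Proofs.** We write $a\lesssim b$ for $a\le CA^Cb$, with $C$ as in Theorem 1. We use two inequalities from Burkholder [2]. For $\nu\ge2$, martingale differences $d_j$ and nonnegative variables $y_j$, with $\mathbb E_{j-1}$ denoting conditional expectation given the past,

$$\mathbb E\Big|\sum d_j\Big|^\nu\le C\,\mathbb E\Big(\sum\mathbb E_{j-1}d_j^2\Big)^{\nu/2}+C\sum\mathbb E|d_j|^\nu,\qquad\Big\|\sum\mathbb E_{j-1}y_j\Big\|_\nu\le C\Big\|\sum y_j\Big\|_\nu.\tag{5.1}$$

By [5, Corollary 2.1], a separable centered Gaussian process with unit variance and finite supremum satisfies $\mathbb P(|\sup|Z|-t|\le\gamma)\le4\gamma(\mathbb E\sup|Z|+1)$. Dudley's entropy bound gives $\mathbb E\sup|Z_h|\le C\{\log(2/h)\}^{1/2}$ for $h\le1$. Hence

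$$\Psi_h(t+\gamma)-\Psi_h(t)\le C\gamma\{\log(2/h)\}^{1/2}.\tag{5.2}$$

5.1. *Localization and moment bounds.* The left side of (3.4) is at most 1. We may therefore assume that $M\ge C_1A^{C_1}$, with $C_1$ as large as we please.

Partition $\mathcal E$ into the cells $\mathcal E\cap\{m/2<N\le m,\ s/2<h\le s\}$, where $m$ and $s$ are integer powers of 2. Put $\theta=m^{-\delta}$. For a nonempty cell, (3.2) gives

$$\Lambda^{1/2+1/q}s^{1/2}+m^{1/2}s^{\beta+1/2}+(m/s)^{1/q}(ms)^{-1/2}\le C\theta,\qquad 1/m\le s\le1.\tag{5.3}$$

In particular $\Lambda s\le C\theta^2$ and $s^{-2/q}(ms)^{-1/2}\le C\theta$.

Let $\mathcal D\in\mathcal H$ be a subset of one cell, and let $\zeta$ be its indicator. We shall prove

$$\big|\mathbb E\,\zeta\{\mathbf 1_{\Delta\le t}-\Psi_h(t)\}\big|\lesssim\theta^{1/3}\log m.\tag{5.4}$$

This implies (3.4): split each cell according to the sign of $\mathbb P(\Delta\le t\mid\mathcal H)-\Psi_h(t)$, and sum over the $O(\log m)$ values of $s$ and the dyadic $m\ge M$. From now on $\mathcal D$ is fixed, and $\|U\|_*=\|\zeta U\|_2$.

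Let $\chi_i=\mathbf 1\{\sum_{j<i}\mathbf 1_J(X_j)\le m\}$ and $\Pi=\sum_{i\le n}\chi_i\pi_i$. Each $\chi_i$ is $\mathcal F_{i-1}$-measurable and equals 1 on $\mathcal D$. Also $\sum\chi_i\mathbf 1_J(X_i)\le m+1$, and the martingale $\sum\chi_i\{\mathbf 1_J(X_i)-\pi_i\}$ has variance at most $m+1$. By (5.1) and Chebyshev's inequality,

$$\|\Pi\|_q\le Cm,\qquad\mathbb P(\mathcal D\cap\{\Pi<m/4\})\le C/m.\tag{5.5}$$

Define $L_k(x)=\sum_if_i(x;e_i^k)$ for $k=0,1,2$, so that $L_1=B$. Put $\dot e_i=\partial_ie_i+e_i\tau_i$. The quantity $f_i(x;U)$ is the integral of $Up_ip_{i+1}$ over $(W_i,\xi_{i+1})$, and (C2) gives $|\partial_ie_i|\le A(1+|e_i|)$. By (C1) and Fubini's theorem, for $U=e_i^k$ the function $f_i(\cdot\,;U)$ is absolutely continuous with derivative $f_i(\cdot\,;\partial_iU+U\tau_i)$. Thus $B'=\sum f_i(\cdot\,;\dot e_i)$, and on $\mathcal D$, for $k=0,2$,

$$\sup_J(|L_k|+|L_k'|)\lesssim\Pi+1,\qquad\inf_JL_k\ge\frac{\Pi}{2A}\quad\text{if }\Pi\ge m/4.\tag{5.6}$$

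The same argument, applied to $\int p_j=1$ and using (C3), shows that $\mathbb E(\ell_{ij}\mid\mathcal F_{j-1})=0$ almost surely for $j\ge i+2$. By (3.3),

$$\big\|\sup\nolimits_J|B|\big\|_*\lesssim\theta(m/s)^{1/2}.\tag{5.7}$$

Let $\mathcal C(w)$ be the class of functions with Lipschitz constant at most $1/w$ that vanish outside a compact subinterval of $J$ of length at most $w$. Define the linear functionals

$$\mathcal M(g;U)=\sum_i\Big\{g(X_i)U_i-\int g(x)f_i(x;U_i)\,dx\Big\},\qquad R(g)=\sum_{j=3}^{n+1}\sum_{i\le j-2}g(X_i)e_i\ell_{ij}.$$

**Lemma 1.** *Let $s\le w\le\epsilon_0$, and take suprema over $g\in\mathcal C(w)$. For $U_i=1$, $e_i$ or $\dot e_i$,*

$$\|\sup|\mathcal M(g;U)|\|_*\lesssim w^{-1/q}(mw)^{1/2}.$$

*Moreover,*

$$\|\sup|\mathcal M(g;e^2)|\|_*\lesssim\theta mw,\qquad\|\sup|R(g)|\|_*\lesssim\Lambda w^{-1/q}(mw)^{1/2}.$$

*Proof.* First let $g=\mathbf 1_I$, where $I\subset J$ is an interval of length at most $2w$. Take $\nu=q$ for $U_i=1,e_i,\dot e_i$, and $\nu=q/2$ for $U_i=e_i^2$. Put

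$$d_i=\chi_i\big[\mathbf 1_I(X_i)U_i-\mathbb E\{\mathbf 1_I(X_i)U_i\mid\mathcal F_{i-1}\}\big].$$

The $d_i$ with indices of a given parity are martingale differences. By (C1),

$$\mathbb E(d_i^2+|d_i|^\nu\mid\mathcal F_{i-1})\lesssim w\chi_i(\pi_i+1/n).$$

Since $mw\ge1$, (5.1) and (5.5) give $\|\sum d_i\|_\nu\lesssim(mw)^{1/2}$. On $\mathcal D$ this sum equals $\mathcal M(\mathbf 1_I;U)$.

Next put $u_i=\chi_i\mathbf 1_I(X_i)e_i$. The preceding bound and (C1) imply $\||u|^2\|_{q/2}\lesssim mw$. For $i\le j-2$ the variable $u_i$ is $\mathcal F_{j-1}$-measurable, so $d_j'=\sum_{i\le j-2}u_i\ell_{ij}$ are martingale differences. Let $y_j=\{\mathbb E(|d'_j|^q\mid\mathcal F_{j-1})\}^{2/q}$. Both terms on the right of the first inequality in (5.1) are at most $C\,\mathbb E(\sum y_j)^{q/2}$, and (C3) gives $\sum y_j\le\Lambda^2|u|^2$. Hence $\|\zeta R(\mathbf 1_I)\|_q\lesssim\Lambda(mw)^{1/2}$.

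Now let $\mathcal A$ be any of these functionals, with the corresponding $\nu$. Every $g\in\mathcal C(w)$ is supported in $[a,a+2w]$ for one of $O(1/w)$ fixed points $a$. Since $g=-\int_a^{a+2w}g'(v)\mathbf 1_{(a,v]}\,dv$,

$$\sup|\mathcal A(g)|\le\max_a\frac1w\int_a^{a+2w}|\mathcal A(\mathbf 1_{(a,v]\cap J})|\,dv.$$

Apply Minkowski's inequality in $\mathcal L^\nu$. The maximum over $a$ costs a factor $Cw^{-1/\nu}$. Finally, $w^{-2/q}(mw)^{1/2}\le C\theta mw$ by (5.3). $\square$

Put

$$\Omega(w)=\sup_{x\in\mathcal T}\sum_i\mathbf 1_{|X_i-x|\le w}(1+e_i^2),\qquad e_*^2=1+\max_{i\le n}\mathbf 1_J(X_i)e_i^2.$$

For $s\le w\le\epsilon_0/4$, the indicator in $\Omega(w)$ is dominated by a function in $C\,\mathcal C(4w)$. Also $\mathbb E\sum\chi_i\mathbf 1_J(X_i)|e_i|^q\lesssim m$. Therefore Lemma 1 and (5.5)–(5.7) give, for such $w$,

$$\|\Omega(w)\|_*\lesssim mw,\qquad\|e_*^2\|_*\lesssim m^{2/q},\tag{5.8}$$

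$$\Big\|\sup_{g\in\mathcal C(2w)}\Big|\sum_ig(X_i)e_i\Big|\Big\|_*\lesssim w^{-1/q}(mw)^{1/2}+w\theta(m/s)^{1/2}.\tag{5.9}$$

5.2. *A Stein identity and a maximal deviation result.* Choose the integer $j_0$ such that $\bar s=2^{j_0}s$ satisfies $\epsilon_0/8<\Lambda\bar s\le\epsilon_0/4$. By (5.3), $j_0\ge1$ and $s/\bar s\le C\theta^2$. Put $H=2^{j_0}h$, and for $x\in\mathcal T$ define

$$k_x(u)=K\Big(\frac{u-x}h\Big),\qquad\bar k_x(u)=\frac hHK\Big(\frac{u-x}H\Big),\qquad g_x=k_x-\bar k_x,\qquad G_x(u)=\int_{-\infty}^ug_x.$$

Since $\int g_x=0$, we have $|G_x(u)|\le Cs\,\mathbf 1_{|u-x|\le\bar s}$. With $\bar K(v)=\int_{-\infty}^vK$,

$$G_x(u)=h\sum_{j=0}^{j_0-1}\Big\{\bar K\Big(\frac{u-x}{2^jh}\Big)-\bar K\Big(\frac{u-x}{2^{j+1}h}\Big)\Big\},\tag{5.10}$$

and the $j$th summand belongs to $C\,\mathcal C(2^{j+2}s)$. Define

$$S_x=\sum_ig_x(X_i)e_i,\qquad Q_x=\sum_ik_x(X_i)^2e_i^2,\qquad V_x=\max\Big(Q_x,\frac{ms}{16A}\Big),\qquad T_x=\frac{S_x}{\sqrt{V_x}}.$$

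All suprema over $x$ and $y$ below are over $\mathcal T$. By (5.9) with $w=\bar s$ and $w=s$, and by (5.3),

$$\Big\|\sup_x\Big|\sum_i\bar k_x(X_i)e_i\Big|\Big\|_*\lesssim\theta(ms)^{1/2},\qquad\|\sup_x|T_x|\|_*\lesssim s^{-1/q}.\tag{5.11}$$

We have $Q_x=\mathcal M(k_x^2;e^2)+\int k_x^2L_2$. Moreover, $hL_2\ge ms/(16A)$ when $\Pi\ge m/4$. So Lemma 1, (5.5) and (5.6) yield

$$\|\sup_x|Q_x-hL_2(x)|\|_*+\|\sup_x|V_x-hL_2(x)|\|_*\lesssim\theta ms.\tag{5.12}$$

Let $\rho_{xy}=h^{-1}\int k_xk_y$, which is the covariance function of $Z_h$. Let $\mathcal T_m\subset\mathcal T$ be a grid with mesh at most $m^{-4}$ and $O(m^4)$ points, and put $T=(T_x)_{x\in\mathcal T_m}$.

**Lemma 2.** *There are random variables $\Gamma_{xy}$ and $\Gamma_x$, $x,y\in\mathcal T_m$, such that*

$$\mathbb E\,\zeta T_xF(T)=\mathbb E\,\zeta\sum_y\Gamma_{xy}F_y(T)+\mathbb E\,\zeta\,\Gamma_xF(T)\tag{5.13}$$

*for every bounded smooth $F$ with bounded partial derivatives $F_y$. The function $F$ may depend on $\mathcal H$-measurable parameters, provided the bounds are uniform. Furthermore,*

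$$\mathbb E\,\zeta\max_{x,y}|\Gamma_{xy}-\rho_{xy}|+\mathbb E\,\zeta\max_x|\Gamma_x|\lesssim\theta.\tag{5.14}$$

*Proof.* Let $p=\prod_jp_j$ and $\Phi=V_x^{-1/2}F(T)$. Fix all arguments except $X_i$. By (2.1), $\zeta$, $h$ and the parameters of $F$ are constant as $X_i$ ranges over $J$. So $\zeta G_x(X_i)e_i\Phi p$ is an absolutely continuous function of $X_i$ with compact support in $J$, and its derivative integrates to zero.

We integrate this identity over the other arguments and sum over $i$. Fubini's theorem applies for the following reasons. The function $\Phi$ is bounded. For fixed $m$ and $s$, $\zeta|e_i\partial_i\Phi|$ is bounded by a constant times $\zeta e_*^3$, by (C2). The score terms are integrable by (C1) and (C3). We obtain

$$\mathbb E\,\zeta S_x\Phi=-\mathbb E\,\zeta D_x\Phi-\mathbb E\,\zeta R_x\Phi,$$

where

$$D_x=\sum_iG_x(X_i)e_i\,\partial_i,\qquad R_x=\sum_iG_x(X_i)\dot e_i+R(G_x).$$

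By the chain rule this is (5.13), with

$$\Gamma_{xy}=\frac{T_yD_x\sqrt{V_y}-D_xS_y}{\sqrt{V_xV_y}},\qquad\Gamma_x=\frac{D_x\sqrt{V_x}}{V_x}-\frac{R_x}{\sqrt{V_x}}.$$

We now bound the three ingredients.

*The score term.* Since $\int G_xB'=-\int g_xB$,

$$R_x=\mathcal M(G_x;\dot e)-\int g_xB+R(G_x).$$

Apply Lemma 1 to each term of (5.10) and sum the geometric series. Using also (5.7) and $\int|g_x|\le Cs$, we get

$$\|\sup_x|R_x|\|_*\lesssim s\Lambda m^{1/2}\bar s^{\,1/2-1/q}+\theta(ms)^{1/2}\lesssim\theta(ms)^{1/2}.\tag{5.15}$$

The last step uses $\bar s\asymp1/\Lambda$ and the first term in (5.3).

*The derivative of the normalizer.* By (C2) with $u_i=G_x(X_i)e_i$,

$$\sum_j\frac{\mathbf 1_J(X_j)}{1+e_j^2}(D_xe_j)^2\lesssim s^2\Omega(\bar s).\tag{5.16}$$

The variable $\sqrt{V_y}$ is the maximum of a constant and the Euclidean norm of the vector $(k_y(X_j)e_j)_j$. The image of this vector under $D_x$ has coordinates

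$$G_x(X_j)k_y'(X_j)e_j^2+k_y(X_j)D_xe_j.$$

Since $|G_xk_y'|\le C$, it follows that $|D_x\sqrt{V_y}|\lesssim e_*\{\Omega(s)+s^2\Omega(\bar s)\}^{1/2}$. By (5.8) and (5.3),

$$\big\|\sup_{x,y}|D_x\sqrt{V_y}|\big\|_*\lesssim m^{1/q}(ms)^{1/2}\lesssim\theta s^{1/q}ms.\tag{5.17}$$

*The main term.* Write $D_xS_y=I_1-I_2+I_3$, where

$$I_1=\sum_i(G_xk_y')(X_i)e_i^2,\qquad I_2=\sum_i(G_x\bar k_y')(X_i)e_i^2,\qquad I_3=\sum_jg_y(X_j)D_xe_j.$$

We have $|I_2|\le C(s/\bar s)^2\Omega(\bar s)$. By Schwarz's inequality and (5.16),

$$|I_3|\lesssim\{\Omega(s)+(s/\bar s)^2\Omega(\bar s)\}^{1/2}\,s\,\Omega(\bar s)^{1/2}.$$

By (5.8), the suprema of $|I_2|$ and $|I_3|$ both have norm $\lesssim\theta ms$.

Since $G_xk_y'\in C\,\mathcal C(2s)$, Lemma 1 allows us to replace $I_1$ by $\int G_xk_y'L_2$ with an error of the same order. Integrating by parts,

$$-\int G_xk_y'L_2=\int(k_x-\bar k_x)k_yL_2+\int G_xk_yL_2'=h\rho_{xy}L_2(x)+O(s^2/\bar s)\sup_J(|L_2|+|L_2'|).$$

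The last term has norm $\lesssim\theta ms$ by (5.5) and (5.6).

Finally, $\rho_{xy}=0$ unless $|x-y|\le2h$. In that case

$$|\sqrt{V_xV_y}-hL_2(x)|\le\sup_z|V_z-hL_2(z)|+2h^2\sup_J|L_2'|.$$

Together with (5.12), these bounds give

$$\big\|\sup_{x,y}|D_xS_y+\rho_{xy}\sqrt{V_xV_y}|\big\|_*\lesssim\theta ms.\tag{5.18}$$

Since $V_x\ge ms/(16A)$, (5.14) follows from (5.11), (5.15), (5.17), (5.18) and Schwarz's inequality. $\square$

**Lemma 3.** *Let $T^*=\sup_x|T_x|$. For every $\mathcal H$-measurable $t$,*

$$|\mathbb E\,\zeta\{\mathbf 1_{T^*\le t}-\Psi_h(t)\}|\lesssim\theta^{1/3}\log m.$$

*Proof.* Put $\gamma=\theta^{1/3}$. Take $\mathbb B$ independent of the data, and let $Z=(Z_h(x))_{x\in\mathcal T_m}$.

We first pass to the grid. On $\mathcal D$ each sum has at most $m$ nonzero terms, and $1/h\le2m$. So $x\mapsto T_x$ has Lipschitz constant $\lesssim m^{5/2}e_*^2$. The process $Z_h$ is differentiable, and $\mathbb E\,\zeta\int_{\mathcal T}Z_h'^2\le Cm^2$. Hence, on $\mathcal D$, the suprema of $|T_x|$ and $|Z_h(x)|$ over $\mathcal T$ exceed their maxima over $\mathcal T_m$ by amounts with expectation $\lesssim1/m$. The probability that either excess is larger than $\gamma$ is $\lesssim\gamma$.

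Let $a=\gamma^{-1}\log(2\#\mathcal T_m)$, and let $\psi$ be a fixed smooth function with $\mathbf 1_{(-\infty,1]}\le\psi\le\mathbf 1_{(-\infty,2]}$. Define

$$\varphi(z)=\psi\Big(\gamma^{-1}\Big[a^{-1}\log\sum_{x\in\mathcal T_m}(e^{az_x}+e^{-az_x})-t\Big]\Big).$$

Then $\mathbf 1\{\max|z_x|\le t\}\le\varphi(z)\le\mathbf 1\{\max|z_x|\le t+2\gamma\}$. Direct differentiation gives

$$\sum_x|\varphi_x|\le C\gamma^{-1},\qquad\sum_{x,y}|\varphi_{xy}|\le C\gamma^{-2}\log m.$$

Put $\Upsilon(v)=\mathbb E\,\zeta\varphi(\sqrt v\,T+\sqrt{1-v}\,Z)$ for $0\le v\le1$. To compute $\Upsilon'$, apply (5.13) conditionally on $\mathbb B$, and Gaussian integration by parts conditionally on the data. This gives

$$\Upsilon'(v)=\frac12\,\mathbb E\,\zeta\sum_{x,y}\varphi_{xy}\,(\Gamma_{xy}-\rho_{xy})+\frac1{2\sqrt v}\,\mathbb E\,\zeta\sum_x\varphi_x\,\Gamma_x.$$

By (5.14), $|\Upsilon(1)-\Upsilon(0)|\lesssim\theta\gamma^{-2}\log m=\gamma\log m$.

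Using this at $t$ and at $t-3\gamma$, we find that $\mathbb E\,\zeta\mathbf 1_{T^*\le t}$ lies between $\mathbb E\,\zeta\Psi_h(t-3\gamma)$ and $\mathbb E\,\zeta\Psi_h(t+3\gamma)$, up to an error $\lesssim\gamma\log m$. Now apply (5.2). $\square$

5.3. *Proofs of the results in Section 3.*

*Proof of Theorem 1.* Let $\lambda=\theta^{-1/6}$. By (5.5) and Chebyshev's inequality, we may discard a subset of $\mathcal D$ of probability $\lesssim\theta^{1/3}$ and assume the following:

- $\Pi\ge m/4$;
- the variables in Lemma 1 with $w=2s$, in (5.8) and (5.9) with $w=s$, and in (5.11) and (5.12) are at most $\lambda$ times their stated bounds.

All estimates below are uniform in $x\in\mathcal T$.

The entries of $\hat\Sigma_x$ are of the form $\sum g(X_i)$ with $g\in C\,\mathcal C(2s)$. By Lemma 1 and (5.6),

$$\Big|\frac{\hat\Sigma_x}{hL_0(x)}-\Sigma\Big|\lesssim\lambda s^{-1/q}(ms)^{-1/2}+s\lesssim\lambda\theta s^{1/q}.$$

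This is small because $M\ge C_1A^{C_1}$. Put $n_x=hL_0(x)/(\int K^{*2})^{1/2}$, so that $n_x\gtrsim ms$. Then

$$n_xw_i(x)=k_x(X_i)+\mathbf a_x^T\mathbf k_x(X_i),\qquad|\mathbf a_x|\lesssim\lambda\theta s^{1/q}.\tag{5.19}$$

The weights reproduce polynomials of degree $r$. By Taylor's formula and (5.3),

$$n_x\Big|\sum_iw_i(x)\mu(X_i)-\mu(x)\Big|\lesssim s^\beta\Omega(s)\lesssim\lambda\theta(ms)^{1/2}.\tag{5.20}$$

Combining (5.9), (5.11), (5.19) and (5.20), we obtain

$$|n_x\{\hat\mu(x)-\mu(x)\}-S_x|\lesssim\lambda^2\theta(ms)^{1/2},\qquad n_x|\hat\mu(x)-\mu(x)|\lesssim\lambda s^{-1/q}(ms)^{1/2}.\tag{5.21}$$

In particular,

$$|\mu(X_i)-\hat\mu(x)|\lesssim\lambda\theta\qquad\text{whenever }|X_i-x|\le h.\tag{5.22}$$

By (5.19), (5.22) and the triangle inequality for Euclidean norms,

$$|n_x\mathrm{se}(x)-\sqrt{Q_x}|\lesssim\lambda\theta\,\Omega(s)^{1/2}.$$

Also $0\le V_x-Q_x\le|Q_x-hL_2(x)|\lesssim\lambda\theta ms$. Therefore

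$$|n_x\mathrm{se}(x)-\sqrt{V_x}|\lesssim\lambda^2\theta(ms)^{1/2}.\tag{5.23}$$

Since $\lambda^3\theta=\theta^{1/2}$, (5.21) and (5.23) imply

$$|\Delta-T^*|\lesssim\theta^{1/2}(1+T^*).\tag{5.24}$$

By Lemma 3 and Gaussian concentration, $\mathbb P(\mathcal D\cap\{T^*>\log m\})\lesssim\theta^{1/3}\log m$. Outside this event and the discarded one, $|\Delta-T^*|\lesssim\theta^{1/2}\log m$. Lemma 3, applied at $t$ shifted by this amount in either direction, and (5.2) now give (5.4). $\square$

*Proof of Corollary 1.* Under (3.5), each power of $N$ on the left of (3.2) is negative. Hence, for small $\delta$, (3.2) holds on $\{N\ge M\}$ once $M\ge C\Lambda^C$. Apply Theorem 1 with $t=z_\alpha(h)$. For smaller $M$ the bound is trivial. $\square$

*Proof of Theorem 2.* Let $\check\sigma^2(x)=\sum w_i(x)e_i^2$ be the estimator based on the true errors, and let $\check{\mathrm{se}}(x)$ be its standard error. Discard the exceptional events of the preceding proof for both regressions. Then (5.21) and (5.23) hold for $\check\sigma^2$ and $\check{\mathrm{se}}$, with $S_x$ and $V_x$ formed from $\tilde e_i$.

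Since $\sum w_i(x)=1$,

$$\hat\sigma^2(x)-\check\sigma^2(x)=2\sum_iw_i(x)\{\mu(X_i)-\mu(x)\}e_i+\sum_iw_i(x)\{\mu(X_i)-\mu(x)\}^2-\{\hat\mu(x)-\mu(x)\}^2.$$

Multiply by $n_x$ and consider the three terms in turn.

- The entries of $s^{-1}\{\mu(\cdot)-\mu(x)\}\mathbf k_x$ belong to $CA\,\mathcal C(2s)$. By (5.9) and (5.19), the first term is $\lesssim\lambda s^{1-1/q}(ms)^{1/2}$.
- The function $\{\mu(\cdot)-\mu(x)\}^2$ is $\beta$-Hölder and vanishes at $x$. So the second term is bounded as in (5.20).
- The third term is $\lesssim\lambda^2s^{-2/q}$ by (5.21).

By (5.3), $n_x|\hat\sigma^2(x)-\check\sigma^2(x)|\lesssim\lambda^2\theta(ms)^{1/2}$.

Next, (5.22) gives $|\{Y_i-\hat\mu(x)\}^2-e_i^2|\lesssim\lambda\theta(1+|e_i|)$ for $|X_i-x|\le h$. Hence

$$n_x|\mathrm{se}_\sigma(x)-\check{\mathrm{se}}(x)|\lesssim\lambda^2\theta\,\Omega(s)^{1/2}\lesssim\lambda^3\theta(ms)^{1/2}.$$

So (5.24) holds for $\Delta_\sigma$, and the proof ends as before. $\square$

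*Proof of Theorem 3.* The design will be stopped halfway if the band is failing at that time.

Let $f_{\rm in}$ and $f_{\rm out}$ be positive densities that are constant on $J$ and give it mass $1/2$ and $n^{-2}$, respectively. Put $n_1=\lfloor n/2\rfloor-1$. Take two independent blocks of $n_1$ i.i.d. observations, with design density $f_{\rm in}$ and independent fair signs as responses. Let $E_1$, $E_1'$ and $E_2$ be the events that the band fails when computed from the first block, from the second block and from both blocks.

By Theorem 1 with $\beta=r+1$ and $q$ large, each of these events has probability $\alpha+o(1)$. By symmetry, $\mathbb P(E_2\setminus E_1)=\mathbb P(E_2\setminus E_1')$. Since $E_1$ and $E_1'$ are independent,

$$2\,\mathbb P(E_2\setminus E_1)\ge\mathbb P(E_2)-\mathbb P(E_1\cap E_1')=\alpha(1-\alpha)+o(1).\tag{5.25}$$

Let $\Delta_1$ be the maximal deviation for the first block. For this block $L_2=n_1/(2|J|)$ is constant. By (5.11), (5.12) and (5.24), $\Delta_1=\Phi_0+O_p(n^{-c})$, where

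$$\Phi_0=(hL_2)^{-1/2}\sup_x\Big|\sum_{i\le n_1}k_x(X_i)e_i\Big|.$$

Consider the set of designs for which every window $[x-h,x+h]$, $x\in\mathcal T$, contains at most $C_0nh$ points. For large $C_0$, binomial tail bounds show that this set has probability tending to one. By Schwarz's inequality, for each sign vector the restriction of $\Phi_0$ to this set is $C/h$-Lipschitz in $(X_1,\ldots,X_{n_1})$. Extend it to $\mathbb R^{n_1}$ with the same Lipschitz constant and mollify. This gives a smooth function $\Phi_1$ with $|\nabla\Phi_1|\le C/h$ and $\Phi_1=\Delta_1+O_p(n^{-c})$.

Let $\Theta=\Phi_1+Z_0/\log n$, where $Z_0$ is an independent standard normal variable. By Theorem 1 and (5.2), the symmetric difference of $\{\Theta>z_\alpha(h)\}$ and $E_1$ has probability $o(1)$.

The model is now defined as follows.

- Observations $1,\ldots,n_1$ are the first block.
- If $\Theta\le z_\alpha(h)$, observations $n_1+3,\ldots,2n_1+2$ are the second block.
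- All other regressors are drawn independently from $f_{\rm out}$, with independent fair signs as errors.

Let $W_j$ contain $e_{j-1}$, and let $W_{n_1+2}$ also contain $\Theta$. Then (i) holds, $\tau_i=0$ and $\partial_ie_j=0$. The only nonzero scores are $\ell_{i,n_1+2}=(\partial_i\Phi_1)Z_0\log n$, $i\le n_1$. This proves (ii).

With probability tending to one, no point drawn from $f_{\rm out}$ falls in $J$. So the band fails with probability $\mathbb P(E_1)+\mathbb P(E_2\setminus E_1)+o(1)$, and (iii) follows from (5.25). $\square$

5.4. *Proofs of the results in Section 4.*

**Lemma 4.** *Assume (F), and let $f_i(x)=v^{-1}f((x-a)/v)$ with $a\in\mathbb R$ and $v\ge c$. Then, on $J$,*

$$f_i(1+|f_i'/f_i|)^q\le A_n(\pi_i+1/n),\qquad f_i\ge\pi_i/A_n-A_n/n.$$

*Proof.* Put $y(x)=1+\log^+\{1/f((x-a)/v)\}$. By (F), $y^{1-\kappa}$ is Lipschitz with constant $C$. Since $y\ge1$, it follows that $\sup_Jy\le C\inf_Jy$.

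If $\inf_Jy\le1+2\log n$, then $|f_i'/f_i|\le C(\log n)^\kappa$ on $J$. Hence $\sup_Jf_i/\inf_Jf_i\le\exp\{C(\log n)^\kappa\}$, and both claims follow.

Otherwise $f_i(1+|f_i'/f_i|)^q\le Cy^qe^{-y}\le C/n$ throughout $J$. Then $\pi_i\le C/n$, and both claims follow again. $\square$

*Proof of Proposition 1.* No $W_j$ is needed. For $X_i\in J$ we have $\ell_{ii}=(f_i'/f_i)(X_i)$ and

$$\ell_{i,i+1}=-\frac{\sigma'(X_i)+(f'/f)(\varepsilon_i)\{\mu'(X_i)+\sigma'(X_i)\varepsilon_i\}}{\sigma(X_i)}.$$

Also $f_i(x;e_i^2)=\sigma^2(x)f_i(x)$. So (C1) follows from Lemma 4 and the moment condition. Since $e_j=X_{j+1}-\mu(X_j)$, (C2) holds with a constant. Finally, $\ell_{ij}=0$ for $j\ge i+2$, and $\mathbb E(e_i\mid\mathcal F_i)=0$. $\square$

*Proof of Proposition 2 and Remark 2.* Take $W_j=\omega_j$, with its law as the dominating measure. Then $p_j=f(\eta_j)$, where $\eta_j$ is the affine function of the $X_i$ given by (4.1). Thus

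$$\ell_{ij}=\mathbf 1_J(X_i)\,c_{j-i}\,(f'/f)(\eta_j).$$

By Parseval's identity, $\sum_j(\sum_{i\le j}c_{j-i}u_i)^2\le c^{*2}|u|^2$. In particular $|c_k|\le c^*$. Removing the terms with $i=j-1$ and $i=j$ shows that (C3) holds with $\Lambda=1+3c^*\|(f'/f)(\eta_1)\|_q$.

For $X_j\in J$,

$$\sum_iu_i\partial_ie_j=\sigma'(X_j)\varepsilon_ju_j+\sigma(X_j)\frac{\partial\phi}{\partial\eta}\sum_{i\le j+1}c_{j+1-i}u_i\mathbf 1_J(X_i).$$

So (C2) follows in the same way. Lemma 4 gives (C1), and $\mathbb E(e_i\mid\mathcal F_i)=0$.

For Remark 2, let $\tilde e_j=\sigma^2(X_j)(\varepsilon_j^2-1)$. Condition (C1) is verified as before, and (C3) is unchanged. Condition (C2) follows from

$$\partial_i\tilde e_j=2e_j\partial_ie_j-\mathbf 1_{i=j}(\sigma^2)'(X_j)$$

and from $1+e_j^2\le C(1+|\tilde e_j|)$ for $X_j\in J$. $\square$

*Proof of Proposition 3.* Take $W_j=\omega_j$ again, and put $\bar N=n^{3/2-d}$. We may assume that $n$ is large. By (F), $f$ is bounded and $f^{1/2}$ is Lipschitz. Since all moments are finite, $f$ and $f'$ decay faster than any power, and $(f'/f)(\eta_1)$ has all moments.

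We first show that

$$\big\|\sup\nolimits_J|B|\big\|_2^2\le C\bar N\log^3n.\tag{5.26}$$

Put $\bar X_j=X_j-\eta_j$ and $e_j^\circ=e_j-\varrho\eta_j-\omega_j$. Then

$$B(x)=\sum_j\{g_0(x-\bar X_j)+g_1(x-\bar X_j)e_j^\circ\},\qquad g_0(z)=\varrho zf(z),\quad g_1=f.$$

The derivative $B'$ has the same form, with $g_0'$ and $g_1'$. In both cases the two functions are bounded and rapidly decaying, and the first has integral zero. Since $\sup_JB^2\le C\int_J(B^2+B'^2)$, it suffices to bound the second moment of such a sum at a fixed $x$.

Let $k=\lceil\log^2n\rceil$, and replace $e_j^\circ$ by

$$e_j^{(k)}=\sum_{l=1}^k\psi_l(\varrho\eta_{j-l}+\omega_{j-l}).$$

This changes the sum by $o(1)$ in $\mathcal L^2$. Denote the new summands by $b_j$.

For $i\ge0$ and $j\ge i+4k$, write $\bar X_j=U+U'+U''$, where

$$U=\sum_{l=k+1}^{j-i-1}a_l\eta_{j-l},\qquad U'=\sum_{l=1}^ka_l\eta_{j-l},$$

and $U''$ is $\mathcal F_i$-measurable. The variable $U$, the pair $(U',e_j^{(k)})$ and $\mathcal F_i$ are independent.

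Stam's inequality [17] states that the reciprocal of Fisher information is superadditive over independent summands. Split $U$ into its terms with even and with odd $l$. By (4.2), each half has Fisher information at most $C(j-i)^{1-2d}$. Any density $g$ with Fisher information $I$ satisfies $\sup g\le\int|g'|\le I^{1/2}$. Convolving the two halves, we see that the density $f_U$ of $U$ satisfies

$$\sup f_U\le C(j-i)^{1/2-d},\qquad\sup|f_U'|\le C(j-i)^{1-2d}\le C/(j-i).$$

Since $\int g_0=0$, we have $|g_0*f_U|\le C/(j-i)$. Also $g_1*f_U$ has Lipschitz constant $C/(j-i)$, while $\mathbb Ee_j^{(k)}=0$ and $\|U'\|_2\le Ck$. Therefore

$$|\mathbb E(b_j\mid\mathcal F_i)|\le Ck/(j-i).$$

The bound on $f_U$ with $i=0$ gives $\mathbb E(|b_j|+b_j^2)\le Cj^{1/2-d}$ for $j\ge4k$. For smaller $j$ this expectation is bounded. Hence $\sum_j\mathbb E(|b_j|+b_j^2)\le C\bar N$. Separating the pairs with $|i-j|<4k$ from the others,

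$$\mathbb E\Big(\sum_jb_j\Big)^2\le Ck\bar N+Ck\bar N\log n.$$

This proves (5.26).

The conditional moments of $e_i$ are not uniformly bounded, so we truncate. Let $\vartheta$ be a smooth, odd, nondecreasing and 1-Lipschitz function that is bounded by 2 and equals the identity on $[-1,1]$. Put $\bar e_i=n^\epsilon\vartheta(n^{-\epsilon}e_i)$, and let $\bar B$ be defined from $\bar e_i$ as $B$ is from $e_i$. Since all moments are finite, $\bar e_i=e_i$ for all $i\le n$ with probability at least $1-C/n$.

For every $\nu>0$ we have $|\bar e_i-e_i|\le n^{-\epsilon\nu}|e_i|^{\nu+1}$ and

$$\sup_xf_i(x;|e_i|^{\nu+1})\le C(1+|e_i^\circ|^{\nu+1}).$$

Taking $\nu\ge1/\epsilon$ shows that (5.26) also holds for $\bar B$.

Choose $q$ so that (3.5) holds, and then choose $\delta$ so that (3.2) holds for large $N$ when $\Lambda$ is bounded. We check the conditions for the errors $\bar e_i$.

- Condition (C3) holds with bounded $\Lambda$, as in Proposition 2.
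- Condition (C2) holds with a constant. Indeed $|\vartheta'|\le1$, and the matrix $(\partial_ie_j)$ is obtained by setting to zero some rows of a Toeplitz matrix with the bounded symbol $\varrho(\sum\psi_kz^k)(\sum c_kz^k)$.
- Condition (C1) holds with $A=Cn^{(q+1)\epsilon}$. This follows from Lemma 4, the bound $|\bar e_i|\le2n^\epsilon$, and
$$\mathbb E(\bar e_i^2\mid\mathcal F_{i-1},X_i=x)\ge\inf_a\mathbb E\min\{(a+\omega_1)^2,1\}>0.$$
- On $\mathcal E=\{N\ge\bar Nn^{-\epsilon}\}$ we have $N^\delta h^{1/2}\le1$. So (5.26) gives (3.3) for $\bar B$ with the same $A$.

Theorem 1, applied to the responses $\mu(X_i)+\bar e_i$, now bounds the quantity in Proposition 3 by

$$Cn^{C_2\epsilon}(\bar Nn^{-\epsilon})^{-\delta/4}+C/n,$$

where $C_2$ does not depend on $\epsilon$. For small $\epsilon$ this is at most $Cn^{-c}$. $\square$

## REFERENCES

[1] Bickel, P. J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. *Ann. Statist.* **1** 1071–1095.

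[2] Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* **1** 19–42.

[3] Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2022). Yurinskii's coupling for martingales. arXiv:2210.00362.

[4] Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* **143** 1–40.

[5] Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. *Ann. Statist.* **42** 1787–1818.

[6] Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* **162** 47–70.

[7] Duffy, J. A. (2015). Uniform convergence rates over maximal domains in structural nonparametric cointegrating regression. arXiv:1505.01787.

[8] Duffy, J. A. (2019). Asymptotic theory for kernel estimators under moderate deviations from a unit root, with an application to the asymptotic size of nonparametric tests. arXiv:1509.05017.

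[9] Jeganathan, P. (2004). Convergence of functionals of sums of r.v.s to local times of fractional stable motions. *Ann. Probab.* **32** 1771–1795.

[10] Johnston, G. J. (1982). Probabilities of maximal deviations for nonparametric regression function estimates. *J. Multivariate Anal.* **12** 402–414.

[11] Karlsen, H. A., Myklebust, T. and Tjøstheim, D. (2007). Nonparametric estimation in a nonlinear cointegration type model. *Ann. Statist.* **35** 252–299.

[12] Karlsen, H. A. and Tjøstheim, D. (2001). Nonparametric estimation in null recurrent time series. *Ann. Statist.* **29** 372–416.

[13] Li, D., Liu, W., Wang, Q. and Wu, W. B. (2017). Simultaneous confidence bands in nonlinear regression models with nonstationarity. *Statist. Sinica* **27** 1385–1400.

[14] Liu, W. and Wu, W. B. (2010). Simultaneous nonparametric inference of time series. *Ann. Statist.* **38** 2388–2421.

[15] Neumann, M. H. and Kreiss, J.-P. (1998). Regression-type inference in nonparametric autoregression. *Ann. Statist.* **26** 1570–1613.

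[16] Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos. *Probab. Theory Related Fields* **145** 75–118.

[17] Stam, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2** 101–112.

[18] Wang, Q. and Phillips, P. C. B. (2009). Structural nonparametric cointegrating regression. *Econometrica* **77** 1901–1948.

[19] Zhao, Z. and Wu, W. B. (2008). Confidence bands in nonparametric time series regression. *Ann. Statist.* **36** 1854–1878.
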